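\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Sharp thresholds for Liouville-type problems]{Sharp mass thresholds for uniqueness in some Liouville-type equations and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the asymmetric Sinh-Gordon equation with positive exponents has at most one solution for every mass $\rho\le 8\pi$, and that $8\pi$ is optimal. Gui, Jevnikar and Moradifam had reached $\rho\le4\pi$, for solutions with the same normalizing integral. The proof rests on versions of Bol's inequality and of the Sphere Covering Inequality for mixtures of exponentials, which also apply to Neri's equation and to cosmic strings. We also find the optimal thresholds for the Sinh-Gordon equation with exponents of opposite signs and for the $SU(3)$ Toda system.
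\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the three problems studied by Gui, Jevnikar and Moradifam in \cite{GJM}: the asymmetric Sinh-Gordon equation, the cosmic string equation, and systems of Toda type. We ask how large the mass can be before uniqueness is lost.

Throughout, $\Om\subset\R^2$ is a smooth bounded domain containing the origin, $G_0$ is its Green's function with pole at $0$, and $g\in C(\p\Om)$. Solutions belong to $C^2(\Om)\cap C(\overline\Om)$.

\subsection{Asymmetric Sinh-Gordon equation}
For $a\in(0,1)$ and $\rho>0$ consider
\begin{equation}\label{two}
-\Delta u=\rho\,\frac{e^u+e^{au}}{\int_\Om(e^u+e^{au})\,dx}\ \text{ in }\Om,\qquad u=g\ \text{ on }\p\Om .
\end{equation}
Problems of this type come from the statistical mechanics of vortices with variable intensities \cite{Neri,RZ}. By \cite[Theorem 1.1]{GJM}, if $\Om$ is simply connected, $g\geq0$ and $\rho\le4\pi$, then two solutions of \eqref{two} \emph{with the same value of $\int_\Om(e^u+e^{au})\,dx$} coincide. With $m+1$ exponentials the range obtained there is $\rho\le 8\pi/(m+1)$.

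For a single exponential, uniqueness holds for all $\rho\le8\pi$, by the work of Suzuki \cite{Suz}, Chang, Chen and Lin \cite{CCL}, Bartolucci and Lin \cite{BL}, and Gui and Moradifam \cite{GM2}. The Sphere Covering Inequality of \cite{GM1} and these uniqueness results have since been extended in several directions \cite{BGJM,BJL,GHM,GM3}, but we know of no improvement of the range $4\pi$ for \eqref{two}.

We treat an arbitrary mixture of exponentials. Let $\PP$ be a nonzero finite Borel measure on $[0,1]$, and let $N:[0,1]\to[0,\infty)$ be a Borel function taking finitely many values. Put
\[
F(x,t)=\int e^{\al t-4\pi N(\al)G_0(x)}\,d\PP(\al)
\]
and consider
\begin{equation}\label{mf}
-\Delta u=\rho\,\frac{F(x,u)}{\int_\Om F(x,u)\,dx}\ \text{ in }\Om,\qquad u=g\ \text{ on }\p\Om .
\end{equation}
Problem \eqref{two} is the case $\PP=\delta_1+\delta_a$, $N\equiv0$. We assume
\begin{equation}\label{H}
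\text{either $\Om$ is simply connected, or $g$ is constant and $N\equiv0$.}\tag{H}
\end{equation}

\begin{thm}\label{main}
Assume \eqref{H} and $\PP([0,1))>0$. For every $\rho\in(0,8\pi]$, problem \eqref{mf} has at most one solution, and this solution is non-degenerate. For $\rho<8\pi$ a solution exists.
\end{thm}

Thus neither the equality of the integrals nor the sign of $g$ is needed, and the range does not depend on the number of exponentials. The excluded case, $\PP$ concentrated at $1$, is the single exponential discussed above.

\begin{cor}\label{sym}
In Theorem \ref{main}, the solution is invariant under every isometry that preserves $\Om$, $g$ and, if $N\not\equiv0$, the origin.
\end{cor}

The range in Theorem \ref{main} cannot be enlarged, whatever the value of $a$.

\begin{thm}\label{opt}
Let $\Om$ be the unit disc, $g=0$ and $a\in(0,1)$. There is $\eps>0$ such that \eqref{two} has at least two solutions for every $\rho\in(8\pi,8\pi+\eps)$.
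\end{thm}

Neri's model \cite{Neri} is normalized differently from \eqref{mf}:
\begin{equation}\label{neri}
-\Delta u=\rho\,\frac{\int\al e^{\al u}\,d\PP(\al)}{\int_\Om\int e^{\al u}\,d\PP(\al)\,dx}\ \text{ in }\Om,\qquad u=g\ \text{ on }\p\Om .
\end{equation}

\begin{thm}\label{thmneri}
Assume \eqref{H} with $N\equiv0$, and $\PP((0,1))>0$. For $\rho\in(0,8\pi]$, problem \eqref{neri} has at most one solution.
\end{thm}

We turn to exponents of opposite signs. For $a\in(0,1]$ consider
\begin{equation}\label{sg}
-\Delta u=\rho\,\frac{e^u-e^{-au}}{\int_\Om(e^u+e^{-au})\,dx}\ \text{ in }\Om,\qquad u=0\ \text{ on }\p\Om .
\end{equation}
It is shown in \cite{GJM} that $u\equiv0$ if $\Om$ is simply connected and $\rho\le8\pi/(1+a)$. To state the optimal result, let $\rho_*(a)$ be the infimum of the $\rho>0$ for which \eqref{sg} has a positive radial solution on the unit disc. Define also
\begin{equation}\label{mk}
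m(0)=2\pi j^2,\qquad m(\kappa)=\frac{8\pi(1-z_\kappa)}{\kappa}\quad(0<\kappa<1).
\end{equation}
Here $j=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$, and $z_\kappa$ is the largest zero in $(-1,1)$ of the Legendre function $P_\nu$ with $\nu(\nu+1)=2/\kappa$. We shall see that $m(\kappa)>8\pi$.

\begin{thm}\label{thmsg}
Let $\Om$ be any smooth bounded domain. If \eqref{sg} has a solution $u\not\equiv0$, then
\[
\rho\ge\rho_*(a)\qquad\text{and}\qquad \rho>\frac1{1+a}\,m\Big(\frac{1-a}{1+a}\Big)>\frac{8\pi}{1+a}.
\]
Moreover $\rho_*(1)=\pi j^2$.
\end{thm}

The first bound is optimal by the definition of $\rho_*(a)$, although we have no closed formula for it when $a<1$. For $a=1$, the range $\rho\le4\pi$ of \cite{GJM} becomes the optimal range $\rho\le\pi j^2\approx5.78\pi$.

\subsection{Cosmic string equation}
Let $h=e^{-4\pi NG_0}$ with a constant $N\ge0$. The problem
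\begin{equation}\label{cs}
-\Delta u=e^{au}+h\,e^u\ \text{ in }\Om,\qquad u=g\ \text{ on }\p\Om,
\end{equation}
models self-gravitating strings; see \cite{PT}, and \cite{BC} for an approach through Alexandrov's inequality. We take $a>0$, $a\ne1$, and write $\bar a=\max\{a,1\}$.

\begin{thm}\label{thmcs}
Let $\Om$ be simply connected. Any two distinct solutions of \eqref{cs} that satisfy
\begin{equation}\label{csmass}
\int_\Om(e^{au}+he^u)\,dx\le 8\pi/\bar a
\end{equation}
are strictly ordered in $\Om$. In particular, such a solution is determined by its mass, or by $\int_\Om e^{\bar au}dx$, and it is invariant under every isometry preserving $\Om$, $g$ and the origin.
\end{thm}

Uniqueness and symmetry were obtained in \cite{GJM} when $g\ge0$ and $\int_\Om e^{\bar au}dx\le4\pi/\bar a$. These conditions imply \eqref{csmass}.

\subsection{Liouville-type systems}
With $h$ as above, consider
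\begin{equation}\label{toda}
\begin{cases}
-\Delta u_1=h\,(Ae^{u_1}-Be^{u_2})&\text{in }\Om,\\
-\Delta u_2=h\,(B'e^{u_2}-A'e^{u_1})&\text{in }\Om,\\
u_1=u_2=g&\text{on }\p\Om,
\end{cases}
\end{equation}
where $A,B'\ge0$, $A',B>0$ and $A+A'=B+B'=:M$. The weight $h$ accounts for a singular source at the origin. In \cite{GJM} it is shown that $u_1\equiv u_2$ if $\Om$ is simply connected and $\int_\Om(e^{u_1}+e^{u_2})\,dx\le8\pi/M$. Put
\[
\kappa=\max\{A-A',\,B'-B,\,0\}/M\in[0,1).
\]

\begin{thm}\label{thmtoda}
Let $\Om$ be simply connected. If a solution of \eqref{toda} satisfies
\[
\int_\Om h\,(e^{u_1}+e^{u_2})\,dx\le m(\kappa)/M,
\]
then $u_1\equiv u_2$. If $A=B'\ge B=A'$, the constant is optimal, already for discs with $h\equiv1$ and $g=0$.
\end{thm}

For the $SU(3)$ Toda system we have $M=3$, $\kappa=1/3$ and $\nu=2$. So $8\pi/3$ is replaced by the optimal value $8\pi(1-1/\sqrt3)$. We do not claim optimality for the remaining coefficients, nor in Theorem \ref{thmcs}.

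\medskip

Section \ref{s2} contains the two inequalities for mixtures of exponentials. Section \ref{s3} proves Theorems \ref{main} and \ref{opt}--\ref{thmsg}, and Section \ref{s4} proves Theorem \ref{thmcs}. Section \ref{s5}, which does not use Sections \ref{s3} and \ref{s4}, proves Theorem \ref{thmtoda}.

\medskip
\begin{center}\textbf{Notation}\end{center}

Masses are measured in units of $4\pi$. For a density $V\geq0$, a set $E$ and a finite union of curves $\gamma$, we write
\[
[V]_E=\frac1{4\pi}\int_EV\,dx,\qquad \Lambda_V(\gamma)=\Big(\frac1{4\pi}\int_\gamma\sqrt V\,d\sigma\Big)^2 .
\]
We use $[V]_E$ for signed $V$ as well. We set $\Psi(s,\beta)=s(1-\beta/2)$ and $\psi(s)=\Psi(s,s)$. A dot denotes $-d/dt$.

\section{A Sphere Covering Inequality for mixtures}\label{s2}

We work with level sets, following Bandle \cite{Ban} and Suzuki \cite{Suz}. Let $\om$ be a bounded open set, and let $\phi\in C^2(\om)\cap C(\overline\om)$ be positive in $\om$ and zero on $\p\om$. Assume that $\Delta\phi$ is bounded and $\nabla\phi\neq0$ a.e. Put $t_0=\max\phi$, $\om_t=\{\phi>t\}$ and $I(t)=[-\Delta\phi]_{\om_t}$.

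For bounded continuous $V\geq0$, the coarea formula shows that $s(t)=[V]_{\om_t}$ is absolutely continuous on $[0,t_0]$. For a.e.\ $t$ the boundary $\p\om_t$ is of class $C^2$, and
\[
4\pi I=\int_{\p\om_t}|\nabla\phi|\,d\sigma,\qquad 4\pi\dot s=\int_{\p\om_t}\frac V{|\nabla\phi|}\,d\sigma .
\]
Hence $I\ge0$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Lambda_V(\p\om_t)\le I\,\dot s\qquad\text{for a.e. }t.
\end{equation}
In all our applications $\nabla\phi\ne0$ a.e., because either $-\Delta\phi>0$ a.e., or $\phi$ is nonconstant and real analytic in $\Om\setminus\{0\}$.

Call $D$ \emph{simple} if it is a finite union of $C^2$ Jordan domains with disjoint closures. If $\phi$ is superharmonic and the components of $\om$ are simply connected, then $\om_t$ is simple for a.e.\ $t$. We use the inequality of Carleman and Beckenbach--Rad\'o \cite{BR}: if $D$ is simple, $k\in C(\overline D)$ is nonnegative and $\log k$ is subharmonic in $D$, then
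\begin{equation}\label{carl}
\Lambda_k(\p D)\ge[k]_D .
\end{equation}

\begin{lem}\label{gron}
Let $\Phi$ be locally absolutely continuous on $[0,t_0)$, with $\Phi\to0$ as $t\to t_0$. Suppose $\dot\Phi\ge c\,\Phi$ a.e., where $c\in L^1_{\rm loc}([0,t_0))$ and $c\le0$ near $t_0$. Then $\Phi\ge0$.
\end{lem}

\begin{proof}
Near $t_0$ we have $\dot\Phi\ge0$ a.e.\ on $\{\Phi<0\}$, so the negative part of $\Phi$ vanishes there. Gronwall's inequality does the rest.
\end{proof}

Bol's inequality states that $\Lambda_W(\p D)\ge\psi([W]_D)$ if $\Delta\log W\geq-W$. For a mixture, one of the two factors of $\psi$ can be improved.

\begin{pro}\label{bol}
Let $D$ be simple. Let $W_\al\in C(\overline D)$, $\al\in[0,1]$, be uniformly bounded, measurable in $\al$, and positive except possibly at one point. Assume that $W=\int W_\al\,d\PP$ is H\"older continuous and that $\Delta\log W_\al\ge-\al W$ in the sense of distributions. Put $\widetilde W=\int\al W_\al\,d\PP$. Then
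\[
\Lambda_W(\p D)\ge\Psi\big([W]_D,[\widetilde W]_D\big).
\]
\end{pro}

\begin{proof}
We may assume $[\widetilde W]_D<2$. Let $v$ solve $-\Delta v=W$ in $D$, $v=0$ on $\p D$, and put $D_t=\{v>t\}$, $t_0=\max v$. Each $k_\al=W_\al e^{-\al v}$ is log-subharmonic. Define
\[
m_\al=[W_\al]_{D_t},\qquad \ell_\al=e^{\al t}[k_\al]_{D_t},
\]
\[
s=\int m_\al\,d\PP,\quad \beta=\int\al m_\al\,d\PP,\quad \ell=\int\ell_\al\,d\PP,\quad Q=\int\al\ell_\al\,d\PP .
\]
By Minkowski's inequality and \eqref{carl},
\[
\Lambda_W(\p D)\ge\int\Lambda_{W_\al}(\p D)\,d\PP\ge\ell(0).
\]
So it suffices to prove $\ell\ge\Psi(s,\beta)$. If $\PP$ is concentrated at $0$, then $\ell=s$ and we are done. Otherwise $Q>0$ on $[0,t_0)$.

In this proof a prime denotes $-s\,d/dt$. By \eqref{carl} and \eqref{CS}, in which $I=s$, we have $m_\al'\ge\ell_\al$. Also $\ell_\al'=m_\al'-\al s\ell_\al$. Since $\int\al^2\ell_\al\,d\PP\ge Q^2/\ell$, it follows that
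\[
s'\ge\ell,\qquad q:=\beta'/Q\ge1,\qquad \ell'=s'-sQ,\qquad Q'\le\beta'-sQ^2/\ell .
\]
Set
\[
X=\frac s\ell,\qquad Y=\frac\beta Q,\qquad Z=\frac2{2-\beta}.
\]
These functions are at least $1$ and tend to $1$ as $t\to t_0$. We must show $X\le Z$. The relations above give
\[
X'\le1-X+QX^2,\qquad Y'\ge q(1-Y)+QXY,\qquad Z'=\tfrac12qQZ^2 ,
\]
and $\beta=QY$ gives
\begin{equation}\label{id}
1=Z-\tfrac12QYZ .
\end{equation}
Let $\Phi=\frac12(Z+\min\{Y,Z\})-X$.

On $\{Y\le Z\}$ we have $\frac12QZ^2=Z(Z-1)/Y\ge Y-1$. Hence $q$ may be replaced by $1$ in the lower bound for $Y'+Z'$. Using \eqref{id} again, we obtain a.e.\ on this set
\begin{align*}
2\Phi'&\ge-1-Y+2X+Q\big(\tfrac12Z^2+XY-2X^2\big)\\
&=\big(Q(X+\tfrac12Z)-1\big)(Y+Z-2X)=2\big(Q(X+\tfrac12Z)-1\big)\Phi .
\end{align*}
On $\{Y>Z\}$, \eqref{id} gives $1\le Z-\frac12QZ^2$, and so
\[
\Phi'\ge\tfrac12QZ^2-1+X-QX^2\ge\big(Q(X+Z)-1\big)\Phi .
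\]
Since $Q\to0$ as $t\to t_0$, Lemma \ref{gron} applies. Thus $\Phi\ge0$, and $X\le Z$.
\end{proof}

We next allow holes, in the spirit of \cite{CCL,BL}. If $u$ solves
\begin{equation}\label{lam}
-\Delta u=\lambda F(x,u)\ \text{ in }\Om,\qquad u=g\ \text{ on }\p\Om,\qquad\lambda>0,
\end{equation}
we put $W_\al=\lambda e^{\al u-4\pi N(\al)G_0}$ and define $W=\lambda F(x,u)$ and $\widetilde W$ as above. Then $\Delta\log W_\al\ge-\al W$ in $\Om$.

\begin{pro}\label{holes}
Assume \eqref{H}, and let $u$ solve \eqref{lam} with $[W]_\Om\le2$. For every open set $\om\Subset\Om$ of class $C^2$,
\[
\Lambda_W(\p\om)\ge\Psi\big([W]_\om,[\widetilde W]_\om\big)\ge\psi([W]_\om).
\]
\end{pro}

\begin{proof}
The second inequality holds because $\widetilde W\le W$. For the first, we may assume that $\om$ is connected, since $\Lambda_W$ is superadditive and $\Psi$ is subadditive. Write $\om=D\setminus\overline E$, where $D$ is a Jordan domain and $E\Subset D$ is simple or empty. Let $n=[W]_{D\setminus\Om}$, which is $0$ if $\Om$ is simply connected.

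If $\Om$ is not simply connected, we extend $u$ by the constant $g$ to $\R^2$ and extend $W_\al$ accordingly. Since $u\ge g$, the inequality $\Delta\log W_\al\ge-\al W$ persists, and $W$ takes its minimum value everywhere outside $\Om$. As $D\setminus\Om\subset E$, the Euclidean isoperimetric inequality gives $\Lambda_W(\p D)\ge n$ and $\Lambda_W(\p E)\ge n$.

In both cases, therefore,
\[
\Lambda_W(\p\om)\ge\Lambda_W(\p D)+\Lambda_W(\p E)+2n .
\]
Let $s,\beta$ be the masses of $W,\widetilde W$ on $\om$, and $\hat s,\hat\beta$ their masses on $E$. Then $\beta\le s$, $\hat\beta\le\hat s$ and $s+\hat s\le2+n$. If $\hat s>2$, then $s<n\le\Lambda_W(\p\om)$, and we are done. If $\hat s\le2$, Proposition \ref{bol} gives
\begin{align*}
\Lambda_W(\p\om)&\ge\Psi(s+\hat s,\beta+\hat\beta)+\Psi(\hat s,\hat\beta)+2n\\
&\ge\Psi(s,\beta)+\hat s(2-s-\hat s)+2n\ \ge\ \Psi(s,\beta).\qedhere
\end{align*}
\end{proof}

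For a single exponential, the non-strict form of the next inequality is due to Gui, Hang and Moradifam \cite[Theorems 1.4 and 1.5]{GHM}. Our function $K$ below modifies their monotone quantity.

\begin{thm}\label{cover}
Assume \eqref{H} and $\PP([0,1))>0$. For $i=1,2$, let $u_i$ solve \eqref{lam} with $\lambda=\lambda_i$, and put $W^i=\lambda_iF(x,u_i)$. Suppose that $[W^2]_\Om\le2$ and that $\om=\{u_2>u_1\}$ is not empty. Then the masses $s_i=[W^i]_\om$ satisfy
\[
s_1\le s_2\qquad\text{and}\qquad\frac{s_2(2-s_2)}{\lambda_2}<\frac{s_1(2-s_1)}{\lambda_1}.
\]
\end{thm}

\begin{proof}
Use the level sets of $\phi=u_2-u_1$, and let $s_i(t)=[W^i]_{\om_t}$ and $\beta(t)=[\widetilde W^2]_{\om_t}$. Then $I=s_2-s_1\ge0$. By \eqref{CS} and Proposition \ref{holes},
\begin{equation}\label{key}
I\dot s_2\ge\Psi(s_2,\beta).
\end{equation}
Put $\mu=\lambda_2/\lambda_1$ and $\eps=1-e^{-t}$. On $\p\om_t$ we have $\mu W^1=\int e^{-\al t}W^2_\al\,d\PP$. By concavity, $\al\eps\le1-e^{-\al t}\le\eps$. Hence, for a.e.\ $t$,
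\[
\dot\beta=b\,\dot s_2,\qquad\mu\dot s_1=(1-\eps\hat b)\,\dot s_2,\qquad\text{with }0\le b\le\hat b\le1 .
\]
Consider
\[
K(t)=\mu\psi(s_1)-\psi(s_2)+\eps\,\Psi(s_2,\beta).
\]
Using $\dot\eps=-(1-\eps)$, then \eqref{key}, and finally $s_1=s_2-I$, we find
\begin{align*}
\dot K&=I\dot s_2-(1-\eps)\Psi(s_2,\beta)+\eps\dot s_2\Big(1-\frac\beta2-\frac{bs_2}2-(1-s_1)\hat b\Big)\\
&\ge\eps\dot s_2\Big(I+1-\frac\beta2-\frac{bs_2}2-(1-s_1)\hat b\Big)\\
&=\eps\dot s_2\Big((1-\hat b)\Big(I+1-\frac{s_2}2\Big)+\frac{s_2(\hat b-b)}2+\frac{s_2-\beta}2\Big).
\end{align*}
The first two terms in the last bracket are nonnegative. The third is positive, because $\PP([0,1))>0$. As $K(t_0)=0$, we get $K(0)>0$, which is the claim.
\end{proof}

\section{Asymmetric Sinh-Gordon equation}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}]
Put $S=\rho/4\pi\le2$.

\emph{Uniqueness.} Let $u_1\not\equiv u_2$ solve \eqref{mf}. They solve \eqref{lam} with $\lambda_i=\rho/\int_\Om F(x,u_i)\,dx$, and $\{u_1=u_2\}$ is a null set by analyticity.

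If $u_2\ge u_1$, then $\lambda_2\le\lambda_1$, and Theorem \ref{cover} fails with $s_1=s_2=S$. The same goes for $u_1\ge u_2$. So $u_2-u_1$ changes sign. As in the case of one exponential \cite{GM2,BGJM}, we compare the two regions. Let $s_i$ be the masses on $\{u_2>u_1\}$, so that $0<s_1\le s_2<S$. The masses on $\{u_1>u_2\}$ are $S-s_i$. Applied to both regions, Theorem \ref{cover} gives
\[
\frac{s_2}{s_1}\cdot\frac{2-s_2}{2-s_1}<\frac{\lambda_2}{\lambda_1}<\frac{2-S+s_2}{2-S+s_1}\cdot\frac{S-s_2}{S-s_1}.
\]
Since $S\le2$ and $s_1\le s_2$, each factor on the right is at most the corresponding factor on the left. This is a contradiction.

\emph{Non-degeneracy.} Suppose that $\phi\not\equiv0$ solves the linearized problem
\[
-\Delta\phi=\widetilde W\phi-cW\ \text{ in }\Om,\qquad\phi=0\ \text{ on }\p\Om,\qquad c=\frac1\rho\int_\Om\widetilde W\phi\,dx .
\]
Note that $\int_\Om\Delta\phi\,dx=0$. We may assume that $\{\phi>0\}$ is not empty. Let $s,\beta$ be the masses of $W,\widetilde W$ on $\{\phi>t\}$, and write $\dot\beta=b\dot s$ with $b\in[0,1]$. Then $\dot I=(bt-c)\dot s$ and $I\dot s\ge\Psi(s,\beta)$. So $K=(s-1)I-c\,\psi(s)+t\,\Psi(s,\beta)$ satisfies
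\[
\dot K\ge t\dot s\Big((1-b)\Big(1-\frac s2\Big)+\frac{s-\beta}2\Big)>0 .
\]
At $t=0$ this gives $(s-1)I>c\,\psi(s)$. If $\phi\ge0$, then $I=0$ and $c\ge0$, which is impossible.

Otherwise we apply the same estimate to $-\phi$. This replaces $c$ by $-c$, leaves $I(0)$ unchanged, and replaces $s$ by $\hat s=[W]_{\{\phi<0\}}$. Adding the two estimates, after dividing by $\psi(s)$ and $\psi(\hat s)$, we get
\[
\frac{s-1}{\psi(s)}+\frac{\hat s-1}{\psi(\hat s)}>0 .
\]
The function $(s-1)/\psi(s)=\frac1{2-s}-\frac1s$ is increasing on $(0,2)$ and odd about $1$. Hence $s+\hat s>2\geq S$, a contradiction.

\emph{Existence.} Let $H$ be the harmonic extension of $g$, and let $u$ be a solution with $\rho<8\pi$. On the level sets of $u-H>0$ we have $I=s$, so $s\dot s\ge\psi(s)$. Integrating,
\[
0\le u-H\le-2\log(1-\rho/8\pi).
\]
This bound is uniform for all smaller values of $\rho$, and the Leray--Schauder theorem gives a solution.
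\end{proof}

Corollary \ref{sym} follows by composing the solution with the isometry.

\medskip

We now record some facts about radial solutions. Let $f(t)$ be either $e^t+e^{at}$ or $e^t-e^{-at}$, and let $\FF(t)=\int_0^tf$. For $\xi>0$, let $u_\xi$ be the radial solution of $-\Delta u=f(u)$ with $u(0)=\xi$. In the variable $\zeta=|x|^2/4$,
\[
-\zeta\,\frac{du}{d\zeta}=I,\qquad\frac{dI}{d\zeta}=f(u),\qquad I(0)=0 .
\]
As $I$ increases while $u>0$, the function $u_\xi$ has a first zero $\zeta_\xi$. This zero and $I_\xi=I(\zeta_\xi)$ depend continuously on $\xi$. After a dilation, $u_\xi$ solves \eqref{two} or \eqref{sg} on the unit disc, with zero boundary values. Integrating $I\,dI=-\zeta\,d\FF(u)$ gives
\begin{equation}\label{poh}
\tfrac12I_\xi^2=\int_0^{\zeta_\xi}\FF(u_\xi)\,d\zeta .
\end{equation}
As $\xi\to\infty$, we have $u_\xi(e^{-\xi}\zeta)-\xi\to-2\log(1+\zeta/2)$ locally uniformly. So for each $\eta\in(0,1)$ there are $R$ and $C$ such that, for large $\xi$,
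\begin{equation}\label{core}
u_\xi\ge\xi-C\ \text{ on }[0,Re^{-\xi}],\qquad I\ge2-\eta\ \text{ on }[Re^{-\xi},\zeta_\xi].
\end{equation}
Integrating $du/d\zeta=-I/\zeta$ over the second interval, we deduce
\begin{equation}\label{tail}
\zeta_\xi\to0,\qquad\liminf_{\xi\to\infty}u_\xi(\theta\zeta_\xi)\ge-2\log\theta\quad(0<\theta<1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}]
Take $f=e^t+e^{at}$, so that $\rho=4\pi I_\xi$. Since $f\geq2$ for $t\geq0$, we have $\zeta_\xi\le\xi/2$, and $I_\xi\to0$ as $\xi\to0$. By \eqref{poh} we have $I_\xi\le2/a$ and
\[
\tfrac12I_\xi^2-I_\xi=\int_0^{\zeta_\xi}\Big(\frac{1-a}a\,e^{au_\xi}-\frac{1+a}a\Big)d\zeta .
\]
By H\"older's inequality, $\int_0^{\zeta_\xi}e^{au_\xi}d\zeta\le I_\xi^a\zeta_\xi^{1-a}$, which tends to $0$ as $\xi\to\infty$. With \eqref{core}, this gives $I_\xi\to2$. By \eqref{tail} and Fatou's lemma,
\[
\liminf_{\xi\to\infty}\frac{\frac12I_\xi^2-I_\xi}{\zeta_\xi}\ge\frac{1-a}a\int_0^1\theta^{-2a}d\theta-\frac{1+a}a .
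\]
The right side equals $2a/(1-2a)$ if $a<1/2$, and $+\infty$ otherwise. Thus $I_\xi>2$ for large $\xi$. By continuity, every value slightly above $2$ is taken by $I_\xi$ at least twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmneri}]
Let $u_1\not\equiv u_2$ be solutions. Put $\phi=u_2-u_1$ and $V_i=-\Delta u_i$, and let $Z_i$ be the denominator in \eqref{neri} for $u_i$. Then $[V_1]_\Om\le2$, and Proposition \ref{holes} applies to $V_1$, with the measure $\al\,d\PP$.

Let $s_\pm(t)=[V_1]_{\{\pm\phi>t\}}$ for $t>0$. Let $\phi^*$ be the nonincreasing function on $(0,2)$ with $|\{\pm\phi^*>t\}|=s_\pm(t)$. We view $\phi^*(s)$ as a function of the height $1-s$ on $\mathbb S^2$. By \eqref{CS} and Proposition \ref{holes},
\[
\int_{\mathbb S^2}|\nabla\phi^*|^2=4\pi\sum_\pm\int\frac{\psi(s_\pm)}{\dot s_\pm}\,dt\le\int_\Om|\nabla\phi|^2dx .
\]
Onofri's inequality \cite{On} states that
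\[
\log\Big(\frac1{4\pi}\int_{\mathbb S^2}e^w\Big)\le\frac1{4\pi}\int_{\mathbb S^2}w+\frac1{16\pi}\int_{\mathbb S^2}|\nabla w|^2,\qquad w\in H^1(\mathbb S^2).
\]
With $w=\phi^*$ and $T=\int_\Om V_1(e^\phi-1)\,dx$, it yields
\[
8\pi\log\Big(1+\frac T{8\pi}\Big)\le\int_\Om V_1\phi\,dx+\frac12\int_\Om|\nabla\phi|^2dx .
\]
Now $e^{\al\phi}\le1+\al(e^\phi-1)$, strictly if $0<\al<1$ and $\phi\neq0$. Hence $Z_2/Z_1<1+T/\rho$. Since $\rho\log(1+T/\rho)$ is nondecreasing in $\rho$,
\[
\rho\log\frac{Z_2}{Z_1}<\int_\Om V_1\phi\,dx+\frac12\int_\Om|\nabla\phi|^2dx .
\]
Exchanging $u_1$ and $u_2$ and adding, we get
\[
0<\int_\Om(V_1-V_2)\phi\,dx+\int_\Om|\nabla\phi|^2dx=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsg}]
Take $f=e^t-e^{-at}$, and let $\rho_\xi$ be the value of $\rho$ for $u_\xi$. Since $\FF\le f$ on $[0,\infty)$, \eqref{poh} gives $I_\xi\le2$. Thus $\rho_\xi\le4\pi(2+2\zeta_\xi)$, and $\rho_*(a)\le8\pi$ by \eqref{tail}.

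We claim that if \eqref{sg} has a solution $u\not\equiv0$ with $\rho\le8\pi$, then $\rho_\xi\le\rho$ for some $\xi$. The argument is a comparison of Talenti's type \cite{Tal}, with the flux as the independent variable.

After a dilation, $-\Delta u=f(u)$ and $\rho=\int_\Om(e^u+e^{-au})\,dx$. Choose a sign such that $\phi=\pm u$ is positive somewhere. On $\{\phi>0\}$ we have $-\Delta\phi=f_\pm(\phi)$, where $f_+=f$ and $f_-(t)=e^{-(1-a)t}f(t)$. Let $\tau:[0,I_0]\to[0,t_0]$ be the inverse of the decreasing function $I(t)$, where $I_0=I(0)$. For either sign,
\begin{equation}\label{coth}
I_0<\int_0^{I_0}\coth\Big(\frac{1+a}2\,\tau(J)\Big)dJ\le\frac\rho{4\pi}\le2 .
\end{equation}
The Euclidean isoperimetric inequality and \eqref{CS} with $V=1$ give
\[
I\dot I\ge f_\pm(t)\,[1]_{\om_t}=\int_0^{I(t)}\frac{f_\pm(t)}{f_\pm(\tau(J))}\,dJ\ge f(t)\int_0^{I(t)}\frac{dJ}{f(\tau(J))},
\]
because $\tau(J)\ge t$ in the integral. Integrating in $t$, we obtain
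\[
\FF(\tau(J))\le\mathcal T[\tau](J):=\int_J^{I_0}\Big(\int_0^r\frac{dr'}{f(\tau(r'))}\Big)^{-1}r\,dr .
\]
The operator $\mathcal T$ preserves order. Let $\tau_\xi$ denote $u_\xi$ as a function of its own flux $I\in[0,I_\xi]$. If $I_\xi\ge I_0$, the radial equation gives
\begin{equation}\label{radT}
\FF(\tau_\xi)=\FF(\tau_\xi(I_0))+\mathcal T[\tau_\xi]\qquad\text{on }[0,I_0].
\end{equation}

Consider the set of $\xi$ such that $I_\xi\ge I_0$ and $\tau_\xi\ge\tau$ on $[0,I_0]$. It is closed and contained in $[t_0,\infty)$. It contains all large $\xi$, by \eqref{core} and $I_0<2$. Let $\xi$ be its minimum. If $I_\xi>I_0$, then $\tau_\xi(I_0)>0$, so \eqref{radT} gives $\tau_\xi>\tau$ on $[0,I_0]$. By continuous dependence, this contradicts minimality. Hence $I_\xi=I_0$, and by \eqref{coth}
\[
\frac{\rho_\xi}{4\pi}=\int_0^{I_0}\coth\Big(\frac{1+a}2\,\tau_\xi(J)\Big)dJ\le\frac\rho{4\pi}.
\]
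This proves the claim. Since $\rho_*(a)\le8\pi$, every nontrivial solution, whatever its mass, satisfies $\rho\geq\rho_\xi\ge\rho_*(a)$ for some $\xi$.

Finally, $(u_\xi,-au_\xi)$ solves \eqref{toda} on a disc, with $h\equiv1$, $A=B=1$ and $A'=B'=a$. Here $M=1+a$ and $\kappa=(1-a)/(1+a)$, so Theorem \ref{thmtoda} gives $(1+a)\rho_\xi>m(\kappa)$. For $a=1$, the last part of its proof shows that $\rho_\xi\to m(0)/2=\pi j^2$ as $\xi\to0$.
\end{proof}

\section{Cosmic string equation}\label{s4}

\begin{proof}[Proof of Theorem \ref{thmcs}]
If $u$ solves \eqref{cs}, then $U=\bar au$ solves
\[
-\Delta U=\bar a\big(e^{(a/\bar a)U}+he^{U/\bar a}\big).
\]
This is \eqref{lam} with $\lambda=\bar a$ and $\PP=\delta_{a/\bar a}+\delta_{1/\bar a}$, and \eqref{csmass} says that $[W]_\Om\le2$.

Take two distinct solutions. When $\lambda_1=\lambda_2$, the conclusion of Theorem \ref{cover} implies $s_1+s_2>2$. If both $\{u_2>u_1\}$ and $\{u_1>u_2\}$ were nonempty, we would get $[W^1]_\Om+[W^2]_\Om>4$, which is false. So the solutions are ordered, and strictly so by the strong maximum principle. The other assertions follow, since the integrals in the statement are strictly increasing in $u$ and invariant under the isometries considered.
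\end{proof}

\section{Liouville-type systems}\label{s5}

We first describe the model solution. Fix $\kappa\in[0,1)$ and put $p(s)=s-\kappa s^2/4$. A prime on a function of $s$ now denotes $d/ds$. Let $y_0$ be the regular solution of
\begin{equation}\label{leg}
(py_0')'+\tfrac12y_0=0,\qquad y_0(0)=1 .
\end{equation}
Thus $y_0=J_0(\sqrt{2s})$ if $\kappa=0$, and $y_0=P_\nu(1-\kappa s/2)$ otherwise. Let $w_0=\int_0^sy_0=-2py_0'$. As long as $y_0>0$,
\[
(py_0-p'w_0)'=-\tfrac12(1-\kappa)w_0<0 .
\]
For $\kappa>0$, this forces $y_0$ to vanish before $p'$ does. In all cases $y_0$ has a first zero $S_\kappa$, with $p'>0$ on $[0,S_\kappa]$ and $4\pi S_\kappa=m(\kappa)$.

The function $r_0=py_0/w_0$ satisfies $r_0(0)=1$, $r_0(S_\kappa)=0$, and
\begin{equation}\label{ric}
0<r_0<p',\qquad r_0'=\frac{r_0(p'-r_0)}p-\frac12\qquad\text{on }(0,S_\kappa).
\end{equation}
In particular $r_0'>-1/2$. So $S_\kappa>2$, that is, $m(\kappa)>8\pi$.

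\begin{proof}[Proof of Theorem \ref{thmtoda}]
Suppose that $\phi=u_1-u_2\not\equiv0$. Put
\[
W=Mh(e^{u_1}+e^{u_2}),\qquad V=\frac W{\cosh(\phi/2)}=2Mhe^{(u_1+u_2)/2}.
\]
Then $[W]_\Om\le S_\kappa$, and the system gives
\begin{equation}\label{sys}
-\Delta\phi=W\tanh(\phi/2),\qquad\Delta\log V\ge-\frac\kappa2W .
\end{equation}

\emph{Step 1: a simply connected nodal domain.} The function $\phi$ solves a linear equation with a bounded potential. By the Faber--Krahn inequality, it has finitely many nodal domains. Let $\om$ be one of least diameter, say with $\phi>0$ in $\om$. A Jordan curve in $\om$ cannot enclose another nodal domain, since that one would have smaller diameter. So $\phi\ge0$ inside the curve, and then $\phi>0$ there by the strong maximum principle. Hence $\om$ is simply connected.

We use the level sets $\om_t$ of $\phi$ in $\om$, which are simple for a.e.\ $t$. Put $s(t)=[W]_{\om_t}$ and $y=\tanh(t/2)$. Then $\dot I=y\dot s$.

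\emph{Step 2: an isoperimetric inequality.} We claim that, for a.e.\ $t$,
\begin{equation}\label{iso}
\Lambda_W(\p\om_t)\ge\ell(t):=\cosh\frac t2\int_t^{t_0}\frac{p'(s(\tau))\,\dot s(\tau)}{\cosh(\tau/2)}\,d\tau .
\end{equation}
Fix $t$ with $\om_t$ simple, and let $v$ solve $-\Delta v=W$ in $\om_t$, $v=0$ on $\p\om_t$. By \eqref{sys}, $k=Ve^{-\kappa v/2}$ is log-subharmonic. For $\tau\geq0$ let
\[
\sigma=[W]_{\{v>\tau\}},\qquad n=[V]_{\{v>\tau\}},\qquad L=e^{\kappa\tau/2}[k]_{\{v>\tau\}}.
\]
With dots referring to $\tau$, \eqref{carl} and \eqref{CS} give $L\le\sigma\dot n$. Hence
\[
\dot L=\dot n-\tfrac\kappa2L\ge p'(\sigma)\,\dot n .
\]
Integrating, and using \eqref{carl} once more,
\[
\Lambda_V(\p\om_t)\ge L(0)\ge\frac1{4\pi}\int_{\om_t}\frac{1-\frac\kappa2\sigma(v(x))}{\cosh(\phi(x)/2)}\,W\,dx .
\]
Under the measure $W\,dx/4\pi$ on $\om_t$, both $\sigma(v)$ and $s(\phi)$ are uniformly distributed on $[0,s(t)]$. Moreover $1/\cosh(\phi/2)$ is an increasing function of $s(\phi)$. By the Hardy--Littlewood rearrangement inequality, replacing $\sigma(v)$ by $s(\phi)$ does not increase the last integral. Since $W=V\cosh(t/2)$ on $\p\om_t$, this proves \eqref{iso}.

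\emph{Step 3: comparison with the model.} Since $s\le S_\kappa$, we have $0<\ell<p(s)$ for $t<t_0$. Also $\dot\ell=p'\dot s-y\ell/2$, and $\ell\le I\dot s$ by \eqref{CS} and \eqref{iso}. Let $r=\ell y/I$. Then $r=0$ at $t=0$, and $r\to1$ as $t\to t_0$. Using $\dot y=-(1-y^2)/2$, we compute
\[
\dot r=\frac{r(p'-r)}\ell\,\dot s-\frac\ell{2I}\ge\Big(\frac{r(p'-r)}\ell-\frac12\Big)\dot s .
\]
By \eqref{ric}, the difference $\Phi=r-r_0(s)$ satisfies
\[
\dot\Phi\ge\frac{p'-r-r_0}\ell\,\dot s\,\Phi+r_0(p'-r_0)\Big(\frac1\ell-\frac1p\Big)\dot s .
\]
The last term is positive for a.e.\ $t\in(0,t_0)$. As $t\to t_0$, we have $\Phi\to0$ and $p'-r-r_0\to-1$. Lemma \ref{gron} gives $\Phi\ge0$, and an integrating factor then gives $\Phi(0)>0$. But $\Phi(0)=-r_0(s(0))\le0$. This contradiction proves $u_1\equiv u_2$.

\emph{Step 4: optimality.} Let $A=B'\ge B=A'$ and $h\equiv1$. Take the radial solution with $u_1(0)=\xi$ and $u_2(0)=-\xi$. At $\xi=0$ we have $u_1=u_2$ and $-\Delta\log W=\kappa W/2$. In the variables $\zeta=|x|^2/4$ and $s=\int_0^\zeta W\,d\zeta$, this gives $\zeta W=p(s)$. The linearized equation $-\Delta\phi=W\phi/2$ therefore becomes \eqref{leg}.

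As $\xi\to0$, the function $\phi/(2\xi)$ converges to $y_0(s)$ locally in $C^1$. So for small $\xi>0$, $\phi$ has a first zero, and the mass $\int W\,dx$ of the enclosed disc tends to $4\pi S_\kappa=m(\kappa)$. On the boundary of this disc, $u_1=u_2$ is constant. The scaling $u_i\mapsto u_i(Rx)+2\log R$ makes this constant $0$ without changing the mass.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, 1980.

\bibitem{BC} D. Bartolucci, D. Castorina, \emph{Self gravitating cosmic strings and the Alexandrov's inequality for Liouville-type equations}, arXiv:1409.3135.

\bibitem{BGJM} D. Bartolucci, C. Gui, A. Jevnikar, A. Moradifam, \emph{A singular Sphere Covering Inequality: uniqueness and symmetry of solutions to singular Liouville-type equations}, arXiv:1802.09475.

\bibitem{BJL} D. Bartolucci, A. Jevnikar, C.-S. Lin, \emph{Non-degeneracy and uniqueness of solutions to singular mean field equations on bounded domains}, arXiv:1804.07009.

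\bibitem{BL} D. Bartolucci, C.-S. Lin, \emph{Existence and uniqueness for mean field equations on multiply connected domains at the critical parameter}, Math. Ann. 359 (2014).

\bibitem{BR} E. F. Beckenbach, T. Rad\'o, \emph{Subharmonic functions and surfaces of negative curvature}, Trans. Amer. Math. Soc. 35 (1933).

\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, \emph{Extremal functions for a mean field equation in two dimension}, in: Lectures on Partial Differential Equations, International Press, 2003.

\bibitem{GHM} C. Gui, F. Hang, A. Moradifam, \emph{The sphere covering inequality and its dual}, arXiv:1812.09994.

\bibitem{GJM} C. Gui, A. Jevnikar, A. Moradifam, \emph{Symmetry and uniqueness of solutions to some Liouville-type equations and systems}, arXiv:1703.02246.

\bibitem{GM1} C. Gui, A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018).

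\bibitem{GM2} C. Gui, A. Moradifam, \emph{Uniqueness of solutions of mean field equations in $\R^2$}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{GM3} C. Gui, A. Moradifam, \emph{A generalization of the Sphere Covering Inequality}, arXiv:2510.18681.

\bibitem{Neri} C. Neri, \emph{Statistical mechanics of the $N$-point vortex system with random intensities on a bounded domain}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004).

\bibitem{On} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. 86 (1982).

\bibitem{PT} A. Poliakovsky, G. Tarantello, \emph{On a planar Liouville-type problem in the study of selfgravitating strings}, J. Differential Equations 252 (2012).

\bibitem{RZ} T. Ricciardi, G. Zecca, \emph{Mass quantization and minimax solutions for Neri's mean field equation in 2D-turbulence}, arXiv:1406.2925.

\bibitem{Suz} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992).

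\bibitem{Tal} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).

\end{thebibliography}

\end{document}
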